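\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sm}{\mathsf m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\textbf{(#1)}}

\begin{document}

\title[Maximal regularity with one-sided weights]{The optimal temporal weights and data for parabolic problems with inhomogeneous boundary conditions}
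\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all temporal weights $w$ for which parabolic systems with inhomogeneous boundary conditions, static or of relaxation type, have maximal $L_q(w)$-$L_p$-regularity. Here $p,q\in(1,\infty)$ are arbitrary and the boundary coefficients are H\"older continuous. The admissible weights are exactly the one-sided Muckenhoupt weights of Sawyer. For each of them we characterize the data that produce a solution, with no exceptional parameters. The initial regularity and all compatibility conditions are expressed by one integral condition. The proofs use causal singular integrals, resolvent estimates and a dyadic gluing of approximate solutions.
\end{abstract}

\maketitle

\section{Introduction}
Parabolic problems with nonlinear boundary conditions, and free boundary problems in particular, are commonly solved by linearization. For this one has to know exactly which data give a strong solution of the linear problem. Let $J=(0,T)$ be finite and let $\Omega\subset\R^n$, $n\ge2$, be a domain with compact smooth boundary $\Gamma$. We study systems of order $2m$ with static boundary conditions,
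\begin{equation}\label{stat}
\begin{aligned}
\partial_tu+\cA(t)u&=f&&\text{in }J\times\Omega,\\
\cB_j(t)u&=g_j&&\text{on }J\times\Gamma,\quad j=1,\dots,m,\\
u(0)&=u_0,
\end{aligned}
\end{equation}
and with boundary conditions of relaxation type,
\begin{equation}\label{rel}
\begin{aligned}
\partial_tu+\cA(t)u&=f&&\text{in }J\times\Omega,\\
\delta_{j0}\,\partial_t\rho+\cB_j(t)u+\cC_j(t)\rho&=g_j&&\text{on }J\times\Gamma,\quad j=0,\dots,m,\\
u(0)=u_0,\qquad\rho(0)&=\rho_0.
\end{aligned}
\end{equation}
The second class contains dynamic boundary conditions with surface diffusion and the linearized Stefan problem with surface tension. We measure solutions in $L_p$ in space and in $L_q(J,w)$ in time.

Denk, Hieber and Pr\"uss \cite{DHP} solved \eqref{stat} for $w=1$, and Denk, Pr\"uss and Zacher \cite{DPZ} solved \eqref{rel} for $w=1$ and $q=p$. Meyries and Schnaubelt \cite{MS} treated both problems for $q=p$ and the weights $t^{p(1-\mu)}$, $\mu\in(1/p,1]$, of Pr\"uss and Simonett \cite{PS}. For \eqref{stat}, Lindemulder \cite{Li} then allowed $q\ne p$ and power weights in time and space, and Hummel and Lindemulder \cite{HL} added further scales of spaces. Estimates with Muckenhoupt weights for static problems are due to Dong and Gallarati \cite{DG}. For $q\neq p$, special problems of relaxation type are treated in \cite{DK,MV}, and a quasi-steady variant in \cite{FK}. The recent work \cite{NS} concerns time-periodic mixed-order systems in unweighted $L_p$-spaces.

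The characterizations of the data in \cite{MS,Li} are confined to power weights. They also exclude those exponents at which a boundary datum is on the verge of having a trace at $t=0$. In unweighted spaces with $q=p$ it is classical that integral conditions then appear for static problems, see \cite{Gr,GS}. General weights are well understood for abstract Cauchy problems, that is, for homogeneous boundary conditions. Chill and Kr\'ol \cite{CK} extrapolated maximal regularity to the one-sided class $A_q^-$ of Sawyer \cite{Sa}, and initial traces for Muckenhoupt weights are described in \cite{CLSW}.

We prove the following for both \eqref{stat} and \eqref{rel} and for all $p,q\in(1,\infty)$.
\begin{itemize}
\item Maximal regularity holds if and only if $w\in A_q^-(J)$.
\item For each such weight the admissible data are characterized, and no parameter is excluded.
\end{itemize}
To our knowledge, the result for the general problem \eqref{rel} with $q\neq p$ is new even if $w=1$. The result for \eqref{stat} is new already for the exceptional power weights. For \eqref{rel} some exceptional weights behave in a different way from all other power weights: the initial values $\rho_0$ then do not form a Besov space.

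Our assumptions are narrower than earlier ones in two respects. Of the two alternative conditions on the boundary coefficients in \cite{MS}, we use the H\"older condition, which is the one available for all $p$ and $\mu$, and we take bounded lower order coefficients in $\cA$. The weighted Sobolev type coefficients of \cite{MS} are not covered. Nor do we consider the spatial weights of \cite{Li,HL}.

The results are stated in Section~2, and Section~3 provides the weighted estimates. In Section~4 we freeze the time variable in the coefficients and write the solution operator as a causal singular integral. This extends a familiar argument for abstract Cauchy problems, see \cite{Do,CK}, to boundary data. Time dependent coefficients, initial values and the necessity of $A_q^-$ are treated in Section~5, and power weights in Section~6.

\medskip
\textbf{Notations.} We write $a\lesssim b$ if $a\le Cb$ for a constant $C$. The $K$-functional of a Banach couple is $K(t,x;X,Y)$, and $\cB(X,Y)$ is the space of bounded operators. We put $\Sigma_\phi=\{\lambda\neq0:|\arg\lambda|<\phi\}$ and $L_p^*=L_p(\R_+,dh/h)$. The norm of $L_p(\Gamma;\,\cdot\,)$ is $|\cdot|_\Gamma$. Functions on $J$ are extended by zero to $t<0$. Standard facts on traces, multipliers and real interpolation of vector-valued Sobolev and Besov spaces on $\Omega$ and $\Gamma$ are used without comment.

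\section{The assumptions and the results}
Let $p,q\in(1,\infty)$ and let $E,F$ be nonzero complex UMD spaces. Put $E_0=F$ and $E_j=E$ for $j\ge1$. With $D=-i\nabla$, the operators are
\[
\cA(t)=\sum_{|\alpha|\le2m}a_\alpha(t,x)D^\alpha,\qquad
\cB_j(t)=\sum_{|\beta|\le m_j}b_{j\beta}(t,x)\tr D^\beta\neq0,\qquad m_j<2m,
\]
where $a_\alpha(t,x)\in\cB(E)$ and $b_{j\beta}(t,x)\in\cB(E,E_j)$. Further, $\cC_j(t)$ is a differential operator on $\Gamma$ of order $k_j$ with $\cB(F,E_j)$-valued coefficients. At least one $\cC_j$ is nonzero, and expressions containing $k_j$ refer only to the nonzero ones. We set
\[
\kappa_j=1-\frac{m_j}{2m}-\frac1{2mp}\in(0,1),\qquad l=\max_j\,(k_j-m_j+m_0),
\]
and assume the following smoothness.
\begin{itemize}
\item[\textbf{(S)}] All $a_\alpha$ are bounded and measurable. Those with $|\alpha|=2m$ are uniformly continuous and, if $\Omega$ is unbounded, converge as $|x|\to\infty$, uniformly in $t$. For some $\tau_j\in(\kappa_j,1)$, the $b_{j\beta}$ and the local coefficients of $\cC_j$ belong to $C^{\tau_j,2m\tau_j}(\overline J\times\Gamma)$. That is, they are $C^{\tau_j}$ in $t$ uniformly in $x$, and $C^{2m\tau_j}$ in $x$ uniformly in $t$.
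\end{itemize}
The structural assumption is exactly that of \cite[Section~2]{MS}, which goes back to \cite{DHP,DPZ}.
\begin{itemize}
\item[\textbf{(ELS)}] The operator $\cA$ satisfies the normal ellipticity condition (E). For \eqref{stat} the Lopatinskii-Shapiro condition (LS$_{\rm stat}$) holds. For \eqref{rel} condition (LS$_{\rm rel}$) holds, together with (LS$_\infty^-$) if $l<2m$ and (LS$_\infty^+$) if $l>2m$.
\end{itemize}
These conditions are imposed on the principal symbols for each fixed $t\in\overline J$. We do not reproduce them, because they enter only through Theorem~\ref{known} below.

We turn to the spaces. Put
\[
d=\max\Big\{2m,\ \max_j\frac{k_j}{1+\kappa_0-\kappa_j}\Big\},\qquad r_1=d\kappa_0,\qquad
r_0=\max\big\{2m\kappa_0,\ \max_j\,(k_j+2m\kappa_j)\big\}.
\]
Then $d>2m$ if and only if $l>2m$, and $r_0=2m\kappa_0+\max\{l,0\}$. The definitions also give
\begin{equation}\label{arith}
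2m\kappa_0\le r_1\le r_0\le r_1+d,\qquad k_j<r_0,\qquad k_j\le r_1+d(1-\kappa_j).
\end{equation}
We abbreviate
\[
X_0=L_p(\Omega;E),\quad X_1=W_p^{2m}(\Omega;E),\quad G_j=B^{2m\kappa_j}_{p,p}(\Gamma;E_j),\quad Y^r=B^r_{p,p}(\Gamma;F),\quad W^k=W^k_p(\Gamma;F).
\]
The norms of $Y^{r_0}$, $Y^{r_1}$ and $W^{k_j}$ are $|\cdot|_{r_0}$, $|\cdot|_{r_1}$ and $|\cdot|_{k_j}$. In the next statement $L_{p,\mu}$ and $W^s_{p,\mu}$ are the Lebesgue and Sobolev-Slobodetskii spaces with the weight $t^{p(1-\mu)}$.

\begin{thm}[a special case of {\cite[Theorems~2.1 and 2.2]{MS}}]\label{known}
Assume (S) and (ELS), and let $\mu\in(1/p,1]$ satisfy $\kappa_j\ne1-\mu+1/p$ for all $j$. Let $f\in L_{p,\mu}(J;X_0)$ and $g_j\in W^{\kappa_j}_{p,\mu}(J;L_p(\Gamma;E_j))\cap L_{p,\mu}(J;G_j)$ vanish near $t=0$. Then \eqref{stat}, respectively \eqref{rel}, with zero initial values has a unique solution with $u\in W^1_{p,\mu}(J;X_0)\cap L_{p,\mu}(J;X_1)$ and
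\[
\rho\in W^{1+\kappa_0}_{p,\mu}(J;L_p(\Gamma;F))\cap W^1_{p,\mu}(J;Y^{2m\kappa_0})\cap L_{p,\mu}(J;Y^{r_0})\cap\bigcap\nolimits_jW^{\kappa_j}_{p,\mu}(J;W^{k_j}).
\]
It depends continuously on $(f,g)$.
\end{thm}

A \emph{weight} is a measurable $w:J\to(0,\infty)$ such that $w\in L_1(b,T)$ and $w^{1-q'}\in L_1(0,b)$ for all $b\in J$. We write $\LL=L_q(J,w)$ with norm $\|\cdot\|$, and $\LL(X)$ for the $X$-valued space. Note that $\LL\subset L_1(0,b)$ for $b<T$. The class $A_q^-(J)$ is defined by
\[
[w]:=\sup_{0\le a<b<c\le T}\frac1{(c-a)^q}\int_b^cw\ \Big(\int_a^bw^{1-q'}\Big)^{q-1}<\infty.
\]
It contains the Muckenhoupt weights, all nonincreasing weights, and $t^\gamma$ for every $\gamma<q-1$. For such weights fractional smoothness has to be measured backwards in time. For $\kappa\in(0,1)$ and $g:J\to X$ we thus put
\[
O_hg(t)=\frac1h\int_{\max\{0,t-h\}}^t|g(t)-g(s)|_X\,ds,\qquad [g]_\kappa(t)=\big|h^{-\kappa}O_hg(t)\big|_{L_p^*},
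\]
and $F^\kappa(X)=\{g\in\LL(X):[g]_\kappa\in\LL\}$. For Muckenhoupt weights this is the Triebel-Lizorkin space $F^\kappa_{q,p}(J,w;X)$, see Remark~\ref{TL}. The spaces for the solutions and the boundary data are
\begin{align*}
\E_u&=\{u\in\LL(X_1):u'\in\LL(X_0)\},\\
\E_\rho&=\Big\{\rho\in\LL(Y^{r_0})\cap\bigcap\nolimits_jF^{\kappa_j}(W^{k_j}):\ \rho'\in\LL(Y^{r_1})\cap F^{\kappa_0}(L_p(\Gamma;F))\Big\},\\
\F_j&=F^{\kappa_j}(L_p(\Gamma;E_j))\cap\LL(G_j),
\end{align*}
with their natural norms, and $\F=\prod_j\F_j$. By Fatou's lemma they are complete. For $q=p$ and $w=t^{p(1-\mu)}$ they are the spaces of \cite{MS}, where the condition $\rho'\in\LL(Y^{r_1})$ appears as the embedding (2.4). Elements of $\E_u$ and $\E_\rho$ have initial values in $X_0$ and $Y^{r_1}$.

Write $K(t,v)=K(t,v;X_0,X_1)$. We fix operators $\Pi_t\in\cB(X_0,X_1)$, strongly continuous in $t\in(0,T]$, with
\begin{equation}\label{Pi}
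|v-\Pi_tv|_{X_0}+t|\Pi_tv|_{X_1}\lesssim K(t,v).
\end{equation}
For instance, extend $v$ to $\R^n$, apply $e^{-t(-\Delta)^m}$ and restrict to $\Omega$. We begin with the static problem.

\begin{thm}\label{thmstat}
Assume (S) and (ELS), and let $w\in A_q^-(J)$ and $u_0\in X_0$. Then \eqref{stat} has a solution $u\in\E_u$ if and only if $f\in\LL(X_0)$, $g\in\F$ and
\begin{equation}\label{condstat}
\int_0^T\Big(\frac{K(t,u_0)}t+\sum_{j=1}^mt^{-\kappa_j}\big|g_j(t)-\cB_j(0)\Pi_tu_0\big|_\Gamma\Big)^qw(t)\,dt<\infty.
\end{equation}
The solution is unique. Its norm is equivalent to the sum of $|f|_{\LL(X_0)}$, $|g|_\F$ and the $q$-th root of this integral.
\end{thm}

For \eqref{rel} we measure how well the boundary equations can be met by a single implicit Euler step of length $t$ from $(u_0,\rho_0)$. Let $\cK(t)$ be the infimum over $(v,\sigma)\in X_1\times Y^{r_0}$ of
\begin{equation}\label{Kdef}
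\begin{aligned}
|v|_{X_1}+|\sigma|_{r_0}&+\Big|\frac{v-u_0}t\Big|_{X_0}+\Big|\frac{\sigma-\rho_0}t\Big|_{r_1}\\
&+\sum_{j=0}^mt^{-\kappa_j}\Big|\delta_{j0}\frac{\sigma-\rho_0}t+\cB_j(0)v+\cC_j(0)\sigma-g_j(t)\Big|_\Gamma .
\end{aligned}
\end{equation}
This is an upper semicontinuous function of $(t,g(t))$, and hence measurable in $t$.

\begin{thm}\label{thmrel}
Assume (S) and (ELS), and let $w\in A_q^-(J)$, $u_0\in X_0$ and $\rho_0\in Y^{r_1}$. Then \eqref{rel} has a solution $(u,\rho)\in\E_u\times\E_\rho$ if and only if $f\in\LL(X_0)$, $g\in\F$ and $\cK\in\LL$. The solution is unique, and
\[
|u|_{\E_u}+|\rho|_{\E_\rho}\ \lesssim\ |f|_{\LL(X_0)}+|g|_\F+\|\cK\|\ \lesssim\ |u|_{\E_u}+|\rho|_{\E_\rho}.
\]
\end{thm}

In both theorems the constants depend on $w$ only through a bound for $[w]$. They remain valid when $J$ is replaced by $(0,T')$ with $T'\le T$. The class of weights cannot be enlarged for any of these problems.

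\begin{thm}\label{thmnec}
Assume (S) and let $w$ be a weight. Suppose that for each $f\in\LL(X_0)$ the problem \eqref{stat}, or \eqref{rel}, with $g=0$ and zero initial values has exactly one solution in $\E_u$, respectively $\E_u\times\E_\rho$. Then $w\in A_q^-(J)$.
\end{thm}

We finally spell out the conditions for $w=t^{q\theta-1}$ with $\theta\in(0,1)$. The setting of \cite{MS} is $q=p$ and $\theta=1-\mu+1/p$. We use smoothing operators $S_\tau$ on $\Gamma$, obtained from a partition of unity and, in each chart, a smooth cut-off to the frequencies $|\xi|\lesssim1/\tau$. For $\tau$ in a bounded interval they are uniformly bounded on every Besov space, and
\begin{equation}\label{S}
|x-S_\tau x|_\Gamma+\tau^N|S_\tau x|_{W_p^N}\lesssim K(\tau^N,x;L_p,W_p^N),\qquad
|S_\tau x|_{B^{r'}_{p,1}}\lesssim\tau^{r-r'}|x|_{B^r_{p,p}}
\end{equation}
for all $N\in\mathbb N$ and $0<r<r'$.

Let $\mathcal N$ be the convex hull of $(0,0)$, $(0,1)$, $(r_1,1)$, $(r_0,0)$ and the points $(k_j,\kappa_j)$. This is the part of the Newton polygon of \cite{DPZ,MS} below height $1$. If $l\le2m$, then $\mathcal N$ has no vertex at a height in $(0,1)$. Suppose that $\theta$ is not the height of a vertex, and let $r+b\kappa=c$ be the equation of the right edge of $\mathcal N$ at height $\theta$. We put
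\[
X_\rho=B^{c-b\theta}_{p,q}(\Gamma;F),\qquad R(t)=S_{t^{1/b}}\rho_0.
\]
In the degenerate case $l\le0$ one has $b=0$, and we put $X_\rho=Y^{r_1}$ and $R(t)=\rho_0$ instead. Let
\[
\gamma_j(t)=g_j(t)-\cB_j(0)\Pi_tu_0-\cC_j(0)R(t).
\]
For \eqref{stat} one omits $\rho_0$, $\cC_j$ and the index $j=0$, and every $\theta$ is allowed.

\begin{cor}\label{cor}
Assume (S) and (ELS), and let $w=t^{q\theta-1}$ with $\theta$ as above. A solution exists if and only if $f\in\LL(X_0)$, $g\in\F$, $u_0\in B_{p,q}^{2m(1-\theta)}(\Omega;E)$, $\rho_0\in X_\rho$, and the following holds for each $j$.
\begin{itemize}
\item[(a)] If $\kappa_j>\theta$, then $\gamma_j(0)=g_j(0)-\cB_j(0)u_0-\cC_j(0)\rho_0$ vanishes if $j\ge1$, and it belongs to $B^{d(\kappa_0-\theta)}_{p,q}(\Gamma;F)$ if $j=0$.
\item[(b)] If $\kappa_j=\theta$, then
\[
\int_0^T|\gamma_j(t)|_\Gamma^q\,\frac{dt}t<\infty\quad\text{if }j\ge1,\qquad
\int_0^TK(t^\theta,\gamma_0(t);L_p,Y^{r_1})^q\,\frac{dt}t<\infty\quad\text{if }j=0.
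\]
\end{itemize}
The conditions for $j=0$ are automatically satisfied if $l\le2m$.
\end{cor}

We add three comments.
\begin{itemize}
\item \textsl{Recovery of \cite{MS}.} For $q=p$ and $\theta\notin\{\kappa_j\}$ the corollary gives the data spaces of \cite{MS}.
\item \textsl{The integral conditions are not pointwise conditions.} Let $\kappa_1=\theta$, $u_0=0$ and $g_1(t)=(\log(2T/t))^{-1/q}e$ with $0\ne e\in E$. Then $g_1\in\F_1$ by Lemma~\ref{osc}(b), and $g_1(t)\to0$ as $t\to0$. Nevertheless \eqref{stat} has no solution in $\E_u$.
\item \textsl{Vertices.} The finitely many $\theta$ left out in the corollary are covered by Theorem~\ref{thmrel}. For them no Besov space can serve as $X_\rho$, see Remark~\ref{vertex}. This occurs for the Stefan problem with surface tension, where $m=m_0=1$, $m_1=0$ and $k_1=2$, at $\theta=1-1/(2p)$.
\end{itemize}

\section{The weighted estimates}
From now on $w\in A_q^-(J)$, except in the proof of Theorem~\ref{thmnec}. We use the operators
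\[
A_h\varphi(t)=\frac1h\int_{t-h}^t\varphi,\qquad M^-\varphi=\sup_{h>0}A_h|\varphi|,\qquad\cH\varphi(t)=\frac1t\int_0^t\varphi,
\]
the forward analogue $M^+$ of $M^-$, and $M_r^\pm\varphi=(M^\pm|\varphi|^r)^{1/r}$. We quote Sawyer's theorem and the openness of his classes from \cite[Theorem~2.3 and Corollary~2.6]{CK}. If $W\in A_q^-(\R_+)$, then there is $r>1$ such that
\begin{equation}\label{sawyer}
M_r^-\text{ is bounded on }L_q(\R_+,W)\quad\text{and}\quad M_r^+\text{ is bounded on }L_{q'}(\R_+,W^{1-q'}).
\end{equation}
The number $r$ and both bounds depend only on $q$ and a bound for $[W]$.

Extend $w$ by zero to $[T,\infty)$ and put $W_k=\min\{k,\max\{1/k,w\}\}$. Estimating each maximum by a sum, one sees that $[W_k]\lesssim1+[w]$ on $\R_+$. By dominated convergence and Fatou's lemma, an estimate in $L_q(W_k)$ that is uniform in $k$ passes to $\LL$ for bounded functions with compact support in $J$. In particular, $M^-$ and $\cH$ are bounded on $\LL$.

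Let $\sm$ be operator-valued, holomorphic and polynomially bounded on a right half-plane. For a test function $\varphi$ we define $\sm(\partial_t)\varphi$ as the inverse Laplace transform of $\sm\widehat\varphi$. It is smooth and vanishes to the left of the support of $\varphi$. The next result is a variant of the one-sided theorems in \cite{AFM,CK}. We give the proof, a good-$\lambda$ argument as in \cite{AFM}, because we need it on a finite interval and with control of the constant.

\begin{prop}\label{CZ}
Let $Z_1,Z_2$ be Banach spaces, $\omega\geq0$ and $\phi>\pi/2$. Let $\sm:\omega+\Sigma_\phi\to\cB(Z_1,Z_2)$ be bounded and holomorphic, and assume that $|\sm(\partial_t)\varphi|_{L_p(0,2;Z_2)}\lesssim|\varphi|_{L_p(0,1;Z_1)}$ for $\varphi\in C_c^\infty((0,1);Z_1)$. Then $\sm(\partial_t)$ extends from the dense subspace $C_c^\infty(J;Z_1)$ to a bounded operator from $\LL(Z_1)$ to $\LL(Z_2)$.
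\end{prop}
\begin{proof}
\step{I} After conjugation with $e^{(\omega+1)t}$ we may assume that $\omega=-1$. Put $\cT=\sm(\partial_t)$. Deforming the contour, we see that off the support of $\varphi$ the function $\cT\varphi$ is the convolution of $\varphi$ with a kernel $k$. This kernel vanishes for $t<0$ and satisfies $|k(t)|+t|k'(t)|\lesssim t^{-1}e^{-t/4}$ for $t>0$. Split $\varphi$ by a partition of unity into pieces supported in intervals of length $1$. Near each piece use the assumption, and elsewhere use the decay of $k$. By Young's inequality, $\cT$ is bounded on $L_p(\R)$. By \cite{BCP} it is then bounded on $L_r(\R)$ for all $r\in(1,\infty)$.

\step{II} Let $W=W_k$ and take $r$ from \eqref{sawyer}. For $\varphi\in C_c^\infty(J;Z_1)$ put $U=|\cT\varphi|$ and $V=M_r^-|\varphi|$. Then $U\in L_q(W)$ since $W$ is bounded. Let $\alpha>0$, let $\eps>0$ be small, and let $(a,b)$ be a component of the open set $\{M^-U>\alpha\}\supset\{U>\alpha\}$, which has finite measure. For $\eta=2^{-i}(b-a)$, $i\ge1$, consider
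\[
B_\eta=\{t\in(a+\eta,a+2\eta]:\ U(t)>2\alpha,\ V(t)\le\eps\alpha\}.
\]
Suppose that $B_\eta\ne\emptyset$ and let $t_0=\sup B_\eta$. Then $V(t_0)\le\eps\alpha$ by lower semicontinuity. Let $\varphi_1$ and $\varphi_2$ be the parts of $\varphi$ on $(a-2\eta,t_0)$ and $(-\infty,a-2\eta]$, so that $\cT\varphi=\cT\varphi_1+\cT\varphi_2$ for $t<t_0$. We have $|\cT\varphi_1|_{L_r}\lesssim\eta^{1/r}\eps\alpha$. The bound on $k'$ shows that the oscillation of $\cT\varphi_2$ on $(a-\eta,t_0)$ is at most $C\eps\alpha$. Averaging over $(a-\eta,a)$ and using $M^-U(a)\le\alpha$, we get $|\cT\varphi_2|\le\alpha+C\eps\alpha\le3\alpha/2$ on $(a-\eta,t_0)$. Hence $|\cT\varphi_1|>\alpha/2$ a.e.\ on $B_\eta$, and $|B_\eta|\lesssim\eps^r\eta$. For $v\ge0$, H\"older's inequality now gives
\[
\int_{B_\eta}v\lesssim\eps^{r-1}\int_{a+\eta/2}^{a+\eta}M_r^+v.
\]
We sum over $\eta$ and over the components, and then integrate in $\alpha$. This yields
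\[
\int Uv\lesssim\eps^{-1}\int Vv+\eps^{r-1}\int M^-U\cdot M_r^+v.
\]
By duality and \eqref{sawyer}, $|U|_{L_q(W)}\lesssim\eps^{-1}|\varphi|_{L_q(W;Z_1)}+\eps^{r-1}|U|_{L_q(W)}$. We absorb the last term and let $k\to\infty$.
\end{proof}

Let $P_h=(1+h\partial_t)^{-1}$ be the convolution with $h^{-1}e^{-t/h}1_{\R_+}$, and put $Q_h=1-P_h=h\partial_tP_h$. Apply Proposition~\ref{CZ} to the multiplication by $((1+h\lambda)^{-1})_h$ on $L_p^*$. Since $A_h\le eP_h$ on nonnegative functions, we obtain the inequality of Fefferman-Stein type
\begin{equation}\label{FS}
\big\|\,|A_h\varphi_h|_{L_p^*}\big\|\lesssim\big\|\,|\varphi_h|_{L_p^*}\big\|.
\end{equation}
Functions that vanish at $t=0$ are measured by $\langle g\rangle_\kappa(t)=[g]_\kappa(t)+t^{-\kappa}|g(t)|$.

\begin{lem}\label{osc}
Let $\kappa\in(0,1)$ and let $g$ take values in a Banach space.
\begin{itemize}
\item[(a)] $O_tg(t)\lesssim t^\kappa[g]_\kappa(t)$, and $|g(t)-g(s)|\lesssim t^\kappa([g]_\kappa(t)+[g]_\kappa(s))$ for $t/8\le s\le t$.
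\item[(b)] If $g\in C^1$ and $\psi(t)=t^{1-\kappa}|g'(t)|$, then $[g]_\kappa(t)\lesssim\sup_{[t/2,t]}\psi+\cH\psi(t)$.
\item[(c)] Both $|h^{-\kappa}Q_hg(t)|_{L_p^*}$ and $|(2^{\nu\kappa}Q_{2^{-\nu}}g(t))_{\nu\ge0}|_{\ell_p}$ are bounded by $C\langle g\rangle_\kappa(t)$. Conversely, $\|\langle g\rangle_\kappa\|\lesssim\big\|\,|h^{-\kappa}Q_hg|_{L_p^*}\big\|$.
\end{itemize}
\end{lem}
\begin{proof}
The first part of (a) follows from the range $h\ge t$. For the second, compare both values with the mean of $g$ over $(0,s)$. In (b) use $O_hg(t)\le h\sup_{[t/2,t]}|g'|$ for $h\le t/2$, and otherwise $hO_hg(t)\le\int_0^ts|g'(s)|\,ds\le t^{1+\kappa}\cH\psi(t)$.

For (c), let $O_h^0g(t)=h^{-1}\int_{t-h}^t|g(t)-g(s)|\,ds=O_hg(t)+(1-t/h)_+|g(t)|$. Then $|h^{-\kappa}O^0_hg(t)|_{L_p^*}$ is comparable to $\langle g\rangle_\kappa(t)$. An integration by parts gives
\[
|Q_hg(t)|\le\int_0^\infty\xi e^{-\xi}\,O^0_{\xi h}g(t)\,d\xi.
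\]
The first claim follows from Minkowski's inequality and the monotonicity of $hO_h^0g(t)$ in $h$. Writing $g=Q_hg+P_hg$ and using $\partial_tP_hg=Q_hg/h$, we find $O_h^0g\le|Q_hg|+2A_h|Q_hg|$. Now \eqref{FS} gives the converse.
\end{proof}

\begin{rem}\label{TL}
Let $h\le T$, and let $\widetilde O_hg(t)$ be defined like $O_hg(t)$ but with the interval $I_h=(t-h,t+h)\cap J$. By symmetry of the double integral, the mean oscillation of $g$ on $I_h$ is dominated by the mean of $O_{2h}g$ over $I_h$. Telescoping to a Lebesgue point $t$ gives $\widetilde O_hg\lesssim\sum_{i\ge0}M(O_{2^{1-i}h}g)$, with the usual maximal operator $M$. If $w$ is a Muckenhoupt weight, the weighted Fefferman-Stein inequality thus shows that the norm of $F^\kappa(X)$ is equivalent to the usual norm of $F^\kappa_{q,p}(J,w;X)$ by means of differences. For $q=p$ and $w=t^{p(1-\mu)}$ this is $W^\kappa_{p,\mu}(J;X)$.
\end{rem}

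We treat \eqref{rel} from now on. The arguments apply to \eqref{stat} after deleting $\rho$, $\sigma$ and the index $j=0$. Put $\E=\E_u\times\E_\rho$ and $\DD=\LL(X_0)\times\F$, and for $z=(u,\rho)$ let
\[
\cL z=\big(u'+\cA u,\ (\delta_{j0}\rho'+\cB_ju+\cC_j\rho)_j\big).
\]
The spaces ${}_0\E$, ${}_0\F_j$ and ${}_0\DD$ are obtained by replacing each $[\,\cdot\,]_\kappa$ by $\langle\,\cdot\,\rangle_\kappa$ and, for ${}_0\E$, by requiring $z(0)=0$. We write ${}_0\E(b)$ and ${}_0\DD(b)$ for these spaces over $(0,b)$. For $t_0\in\overline J$, let $\cL_{t_0}$ be obtained from $\cL$ by dropping the lower order terms of $\cA$ and evaluating all other coefficients at $t=t_0$.

\begin{lem}\label{map}
For $|\beta|\le m_j$, $v\in X_1$ and $0<t\le T$ we have
\begin{equation}\label{trace}
|\tr D^\beta v|_\Gamma\lesssim t^{\kappa_j}\big(|v|_{X_1}+t^{-1}|v|_{X_0}\big).
\end{equation}
The operators $\cL$ and $\cL_{t_0}$ are bounded from $\E$ to $\DD$ and from ${}_0\E(b)$ to ${}_0\DD(b)$. The map $t_0\mapsto\cL_{t_0}$ is continuous in the latter operator norm. On the functions in ${}_0\E(b)$ that vanish on $(0,t_0)$, the norm of $\cL-\cL_{t_0}$ tends to $0$ as $b-t_0\to0$. All this holds uniformly in $t_0$ and $b\le T$.
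\end{lem}
\begin{proof}
\step{I} We first show \eqref{trace} and that $\tr D^\beta$ maps $\E_u$ to $F^{\kappa_j}(L_p(\Gamma;E))\cap\LL(B^{2m\kappa_j}_{p,p}(\Gamma;E))$. By charts and a partition of unity we may work on $\R^n_+\ni(x',y)$. For $\eta=h^{1/2m}$ put
\[
N_hv=\eta^{1/p-1}\int_0^\eta|v(\cdot,y)|_{L_p(\R^{n-1})}\,dy.
\]
The inequalities of H\"older and Hardy give $\sup_hN_hv+|N_hv|_{L_p^*}\lesssim|v|_{L_p}$. We claim that
\begin{equation}\label{taylor}
|\tr D^\beta v|_{L_p}\lesssim h^{\kappa_j}\big(N_h\nabla^{2m}v+h^{-1}N_hv\big),\qquad0<h\le1.
\end{equation}
For $h=1$, express $D^\beta v(x',0)$ by Taylor's formula of order $2m-|\beta|$ around $(x',0)+\zeta$. Average in $\zeta$ against a test function supported in $\{1/2<\zeta_n<1\}$, and integrate by parts in the polynomial part. Taking the norm in $x'$ gives the claim. The general case follows by scaling, since $|\beta|\le m_j$. In particular \eqref{trace} holds.

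We apply \eqref{taylor} to $v=u(t)-u(s)$ for $t-h<s<t$. Since $N_hv\le hA_h(N_hu')(t)$, we get
\[
h^{-\kappa_j}O_h(\tr D^\beta u)\lesssim N_h\nabla^{2m}u+A_h(N_h\nabla^{2m}u)+A_h(N_hu'),\qquad h\le1.
\]
By \eqref{FS} this part of $[\tr D^\beta u]_{\kappa_j}$ is controlled by $|u|_{\E_u}$. The part $h>1$ is bounded by $C(|u|_{X_1}+\cH|u|_{X_1})$, and the spatial regularity is the usual trace theorem. If $u(0)=0$, then \eqref{trace} also gives $t^{-\kappa_j}|\tr D^\beta u|_\Gamma\lesssim|u|_{X_1}+\cH|u'|_{X_0}$.

\step{II} By a partition of unity, $\cC_j$ is a finite sum of H\"older coefficients times scalar operators of order at most $k_j$ with smooth time independent coefficients. The latter, and $\partial_t$, map $\E_\rho$ into the required spaces by definition. So it remains to multiply by a function $c\in C^{\tau,2m\tau}$, where $\tau>\kappa=\kappa_j$. By interpolation, $t\mapsto c(t)$ is continuous in $C^{2m\tau'}(\Gamma)$ for $\kappa<\tau'<\tau$, and thus as a multiplier on $B^{2m\kappa}_{p,p}$. If $g$ vanishes on $(0,t-\delta)$, then splitting $c(t)g(t)-c(s)g(s)$ into $c(t)(g(t)-g(s))+(c(t)-c(s))g(s)$ gives
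\[
[cg]_\kappa(t)\le|c(t)|_\infty[g]_\kappa(t)+C\delta^{\tau-\kappa}M^-|g|_\Gamma(t).
\]
With $\delta=T$ we obtain the boundedness. Applied to $c-c(t_0)$ with $\delta=b-t_0$, the estimate gives the smallness. For the time independent coefficient $c(t_0)-c(t_1)$ the last term is absent, which gives the continuity.

The top order terms of $\cA$ are handled by uniform continuity. For the others we use $|u|_{W_p^{2m-1}}\le\eps|u|_{X_1}+C_\eps|u|_{X_0}$ and $|u(t)|_{X_0}\le(b-t_0)M^-|u'|_{X_0}(t)$.
\end{proof}

\section{The autonomous problems}
We fix $t_0\in\overline J$. A superscript $p$ indicates the spaces with $q=p$ and $w=1$.

\begin{lem}\label{P}
For every $b>0$ the operator $\cL_{t_0}:{}_0\E^p(b)\to{}_0\DD^p(b)$ is an isomorphism.
\end{lem}
\begin{proof}
Jensen's inequality and $|g(t)-g(t-h)|\le2O^0_{2h}g(t)+O_h^0g(t-h)$ show that $|\langle g\rangle_\kappa|_{L_p(0,b)}$ is equivalent to the $W_p^\kappa(-1,b)$-norm of the zero extension of $g$. Shift the data by $1$ to the right, and apply Theorem~\ref{known} to the frozen coefficients on $(0,b+1)$ with any admissible $\mu$. By uniqueness on $(0,1)$, the solution vanishes there. On functions vanishing on $(0,1)$ the weighted and unweighted norms are equivalent.

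It remains to estimate $\rho'$ in $L_p(0,b;Y^{r_1})$ when $d=k_j/(1+\kappa_0-\kappa_j)>2m$ for some $j$. From $\rho'=Q_h\rho'+h^{-1}Q_h\rho$ we get
\[
h^{-\kappa_0}K(h^{1+\kappa_0-\kappa_j},\rho'(t);L_p,W^{k_j})\le h^{-\kappa_0}|Q_h\rho'(t)|_\Gamma+h^{-\kappa_j}|Q_h\rho(t)|_{k_j}.
\]
The $L_p^*$-norm of the left side is equivalent to $|\rho'(t)|_{r_1}$, and Lemma~\ref{osc}(c) controls the right side.
\end{proof}

Put $\cZ=X_1\times Y^{r_0}$, $\cG=X_0\times\prod_jG_j$ and $\cI(v,\sigma)=(v,(\delta_{j0}\sigma)_j)$. Then $\cL_{t_0}=L(\partial_t)$ with the symbol $L(\lambda)=\lambda\cI+L(0)\in\cB(\cZ,\cG)$. For $|\lambda|\ge1$ we use the norms
\begin{align*}
|(v,\sigma)|_{\cZ,\lambda}&=|v|_{X_1}+|\lambda||v|_{X_0}+|\sigma|_{r_0}+|\lambda||\sigma|_{r_1}+|\lambda|^{1+\kappa_0}|\sigma|_\Gamma+\sum\nolimits_j|\lambda|^{\kappa_j}|\sigma|_{k_j},\\
|(f,g)|_{\cG,\lambda}&=|f|_{X_0}+\sum\nolimits_j\big(|g_j|_{G_j}+|\lambda|^{\kappa_j}|g_j|_\Gamma\big).
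\end{align*}
Observe that
\begin{equation}\label{I}
|\lambda|\,|\cI z|_{\cG,\lambda}\lesssim|z|_{\cZ,\lambda}.
\end{equation}
The next proof adapts the usual derivation of resolvent estimates from maximal regularity, see \cite{Do}.

\begin{lem}\label{res}
There are $\omega>0$ and $\phi\in(\pi/2,\pi)$ such that for $\lambda\in\omega+\Sigma_\phi$ we have $|\lambda|\ge1$, the operator $L(\lambda)$ is invertible, and $|z|_{\cZ,\lambda}\lesssim|L(\lambda)z|_{\cG,\lambda}$.
\end{lem}
\begin{proof}
\step{I} Let $\alpha=\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge4$. Take a smooth $\chi$ that vanishes near $0$ and equals $1$ on $[1/2,1]$. Put $e_0=\chi e^{\lambda(t-1)}$ and $e_1=\chi'e^{\lambda(t-1)}$. For $z\in\cZ$ we have
\[
\cL_{t_0}(e_0z)=e_0L(\lambda)z+e_1\cI z.
\]
For $s\le t\le1$ it holds that $|e_i(t)-e_i(s)|\lesssim\min\{1,|\lambda|(t-s)\}e^{\alpha(t-1)}$, and therefore $\langle e_i\rangle_\kappa(t)\lesssim|\lambda|^\kappa e^{\alpha(t-1)}$. For $t\ge3/4$ the range $h\le1/|\lambda|$ gives $[e_0]_\kappa(t)\gtrsim|\lambda|^\kappa e^{\alpha(t-1)}$, and $e_0'=\lambda e_0$ on $[1/2,1]$. The $L_p$-norms of $e^{\alpha(t-1)}$ on $(0,1)$ and on $(3/4,1)$ are comparable, uniformly in $\alpha\ge0$. So Lemma~\ref{P} with $b=1$ yields
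\[
|z|_{\cZ,\lambda}\lesssim|L(\lambda)z|_{\cG,\lambda}+|\cI z|_{\cG,\lambda}.
\]
For $|\lambda|\ge\omega_0$ with $\omega_0$ large, the last term is absorbed by \eqref{I}.

\step{II} Fix $0\le\varphi\in C_c^\infty(0,1/2)$ with integral $1$. For $y\in\cG$ solve $\cL_{t_0}z=\varphi y$ in ${}_0\E^p(1)$. Then
\[
L(\lambda)\int_0^1e^{-\lambda t}z(t)\,dt=\widehat\varphi(\lambda)y-e^{-\lambda}\cI z(1),\qquad|\cI z(1)|_\cG\lesssim|y|_\cG.
\]
For real $\lambda>0$ we have $\widehat\varphi(\lambda)\ge e^{-\lambda/2}$. So $L(\lambda)$ is surjective for large real $\lambda$, by a Neumann series. By Step I and the method of continuity it is invertible whenever $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge\omega_0$. By \eqref{I}, invertibility and the estimate persist on the discs $|\lambda'-\lambda|\le\eps|\lambda|$ for a fixed $\eps>0$. These discs cover a set $\omega+\Sigma_\phi$.
\end{proof}

\begin{prop}\label{auto}
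For $0<b\le T$ the operator $\cL_{t_0}:{}_0\E(b)\to{}_0\DD(b)$ is an isomorphism. Every $z\in{}_0\E(b)$ has an extension in ${}_0\E(T)$ of norm at most $C|z|_{{}_0\E(b)}$. The bounds do not depend on $b$.
\end{prop}
\begin{proof}
\step{I} We represent the data by elements of a Bochner space. Let $h_\nu=2^{-\nu}$ for $\nu\ge0$. Let $\Phi_j$ be the space of sequences $\varphi=(\varphi_\nu)$ in $W_p^{2m}(\Gamma;E_j)$ with finite norm
\[
|\varphi|_{\Phi_j}=\big|\big(h_\nu^{-\kappa_j}(|\varphi_\nu|_\Gamma+h_\nu|\varphi_\nu|_{W_p^{2m}})\big)_\nu\big|_{\ell_p}.
\]
On $Z_1=X_0\times\prod_j\Phi_j$ we define
\[
\Lambda(\lambda)\big(f,(\varphi_{j,\nu})\big)=\Big(f,\Big(\sum\nolimits_\nu(1+h_\nu\lambda)^{-1}\varphi_{j,\nu}\Big)_j\Big).
\]
The $J$-method for $G_j=(L_p,W_p^{2m})_{\kappa_j,p}$ gives $|\sum_\nu\varphi_\nu|_{G_j}\lesssim|\varphi|_{\Phi_j}$. Together with $\sum_\nu(h_\nu|\lambda|)^{\kappa_j}(1+h_\nu|\lambda|)^{-1}\lesssim1$ we obtain
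\begin{equation}\label{synth}
|\Lambda(\lambda)\mathbf y|_{\cG,\lambda}\lesssim|\mathbf y|_{Z_1},\qquad\lambda\in\omega+\Sigma_\phi.
\end{equation}
The operator $\Lambda(\partial_t)$ acts on the $j$-th component by $\varphi\mapsto\sum_\nu P_{h_\nu}\varphi_\nu$. Since $|P_h\varphi|\le M^-|\varphi|$, this is bounded from $\LL(\Phi_j)$ to $\LL(L_p)$.

Moreover, $\Lambda(\partial_t)$ is bounded from $L_p(0,2;Z_1)$ to ${}_0\DD^p(2)$. The norm in $L_p(0,2;G_j)$ is estimated by the $J$-method and Young's inequality. For the time regularity, $Q_hP_{h_\nu}=(h/h_\nu)P_hQ_{h_\nu}$ has norm at most $2\min\{1,h/h_\nu\}$ on $L_p$. The kernel $(h_\nu/h)^{\kappa_j}\min\{1,h/h_\nu\}$ maps $\ell_p$ to $L_p^*$ by Schur's test, and Lemma~\ref{osc}(c) applies.

\step{II} Conversely, let $g\in{}_0\F_j$ over $(0,b)$. Write $S^\nu=S_\tau$ for $\tau=h_\nu^{1/2m}$, and put
\[
\varphi_0=S^0g,\qquad\varphi_\nu=(S^\nu-S^{\nu-1})g+\tfrac12S^{\nu-1}Q_{h_{\nu-1}}g\quad(\nu\ge1).
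\]
By \eqref{S} and Lemma~\ref{osc}(c), $|\varphi(t)|_{\Phi_j}\lesssim|g(t)|_{G_j}+\langle g\rangle_{\kappa_j}(t)$. Since $P_h(1-\frac12Q_{2h})=P_{2h}$, the sum $\sum_{\nu\le N}P_{h_\nu}\varphi_\nu$ telescopes to $P_{h_N}S^Ng$. This converges to $g$ in $\LL(L_p)$, because
\[
|g-P_{h_N}S^Ng|_\Gamma\le|g-S^Ng|_\Gamma+|S^NQ_{h_N}g|_\Gamma\lesssim h_N^{\kappa_j}\big(|g|_{G_j}+\langle g\rangle_{\kappa_j}\big).
\]
Extend $\varphi$ by zero to $J$. We conclude that each $y\in{}_0\DD(b)$ equals $\Lambda(\partial_t)\mathbf y$ on $(0,b)$ for some $\mathbf y\in\LL(Z_1)$ of norm at most $C|y|_{{}_0\DD(b)}$.

\step{III} With $Q_h(\lambda)=h\lambda/(1+h\lambda)$ we define
\[
N(\lambda)(v,\sigma)=\Big(v,\ \lambda v,\ \sigma,\ \lambda\sigma,\ \big(h^{-\kappa_0}Q_h(\lambda)\lambda\sigma\big)_h,\ \big(h^{-\kappa_j}Q_h(\lambda)\sigma\big)_{h,j}\Big)
\]
as an element of $Z_2=X_1\times X_0\times Y^{r_0}\times Y^{r_1}\times L_p^*(L_p(\Gamma;F))\times\prod_jL_p^*(W^{k_j})$. Then $|N(\lambda)z|_{Z_2}\lesssim|z|_{\cZ,\lambda}$ on $\omega+\Sigma_\phi$. By Lemma~\ref{osc}(c), the norm of $z$ in ${}_0\E$ is equivalent to the norm of $N(\partial_t)z$ in $\LL(Z_2)$.

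By Lemma~\ref{res} and \eqref{synth}, the symbol $\sm=NL^{-1}\Lambda$ is bounded and holomorphic with values in $\cB(Z_1,Z_2)$. For a test function $\mathbf y$, the function $z=(L^{-1}\Lambda)(\partial_t)\mathbf y$ is smooth in $\cZ$ and vanishes near $0$. It satisfies
\[
\cL_{t_0}z=\Lambda(\partial_t)\mathbf y,\qquad N(\partial_t)z=\sm(\partial_t)\mathbf y.
\]
Lemma~\ref{P} and Step I show that $\sm$ fulfils the hypothesis of Proposition~\ref{CZ}. Hence $|z|_{{}_0\E(T)}\lesssim|\mathbf y|_{\LL(Z_1)}$. By density and Step II, for each $y\in{}_0\DD(b)$ there is $z\in{}_0\E(T)$ with $\cL_{t_0}z=y$ on $(0,b)$ and $|z|_{{}_0\E(T)}\lesssim|y|_{{}_0\DD(b)}$.

Finally, let $z\in{}_0\E(b)$ satisfy $\cL_{t_0}z=0$. Convolve $z$ in time with a mollifier supported in $\R_+$. The result solves the same equation in ${}_0\E^p(b')$ for every $b'<b$, and so it vanishes by Lemma~\ref{P}. Thus $z=0$. The extension of a given $z\in{}_0\E(b)$ is obtained by taking $y=\cL_{t_0}z$ above.
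\end{proof}

\section{The general problem}
\begin{prop}\label{zero}
The operator $\cL:{}_0\E\to{}_0\DD$ is an isomorphism.
\end{prop}
\begin{proof}
By Proposition~\ref{auto}, the continuity in Lemma~\ref{map} and the compactness of $\overline J$, the inverses $\cL_{t_0}^{-1}$ are bounded uniformly in $t_0$ and $b$. By uniqueness on $(0,t_0)$, they preserve the property of vanishing there. Lemma~\ref{map} and a Neumann series then give $\delta>0$ with the following property. For $t_0<b\le\min\{t_0+\delta,T\}$, the operator $\cL$ is an isomorphism between the subspaces of ${}_0\E(b)$ and ${}_0\DD(b)$ of functions vanishing on $(0,t_0)$.

Injectivity follows in finitely many steps of length $\delta$. For surjectivity, suppose that $\cL z=y$ has been solved on $(0,t_0)$. Extend $z$ by Proposition~\ref{auto}. The residual $y-\cL z$ vanishes on $(0,t_0)$, so it can be removed on $(0,\min\{t_0+\delta,T\})$. We reach $T$ after finitely many steps.
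\end{proof}

Three pointwise estimates for $0<t\le T$ are needed for the initial values. First, Lemma~\ref{res} with $t_0=0$, $z=(0,\sigma)$ and $\lambda=1/t$ gives
\begin{equation}\label{key}
t^{-1-\kappa_0}|\sigma|_\Gamma+\sum_jt^{-\kappa_j}|\sigma|_{k_j}\lesssim|\sigma|_{r_0}+t^{-1}|\sigma|_{r_1}+\sum_jt^{-\kappa_j}\Big|\delta_{j0}\frac\sigma t+\cC_j(0)\sigma\Big|_\Gamma.
\end{equation}
(For $t\ge1/\omega$ this inequality is trivial.) Second, for $V\in Y^{r_1}$ put $V^t=S_{t^{1/d}}V$. Then \eqref{S} and \eqref{arith} imply
\begin{equation}\label{low}
t^{-\kappa_0}|V-V^t|_\Gamma+|V^t|_{r_1}+t|V^t|_{r_0}+\sum_jt^{1-\kappa_j}|V^t|_{k_j}\lesssim|V|_{r_1}.
\end{equation}
Third, (S) yields
\begin{equation}\label{freeze}
\big|(\cB_j(t)-\cB_j(0))v\big|_\Gamma+\big|(\cC_j(t)-\cC_j(0))\sigma\big|_\Gamma\lesssim t^{\kappa_j}\big(|v|_{X_1}+|\sigma|_{r_0}\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmrel}]
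\step{I} We begin with necessity. If $z=(u,\rho)\in\E$ is a solution, then $(f,g)=\cL z\in\DD$ by Lemma~\ref{map}. Choose $(v,\sigma)=z(t)$ in \eqref{Kdef}. By Lemma~\ref{osc}(a),
\begin{equation}\label{quot}
\Big|\frac{\rho(t)-\rho_0}t-\rho'(t)\Big|_\Gamma\le O_t\rho'(t)\lesssim t^{\kappa_0}[\rho']_{\kappa_0}(t).
\end{equation}
In view of the boundary equations and \eqref{freeze}, the expression \eqref{Kdef} is bounded by a multiple of
\[
|u|_{X_1}+|\rho|_{r_0}+\cH|u'|_{X_0}+\cH|\rho'|_{r_1}+[\rho']_{\kappa_0}.
\]
Hence $\|\cK\|\lesssim|z|_\E$.

\step{II} For uniqueness, let $z\in\E$ solve the problem with zero data. It is not clear a priori that $z\in{}_0\E$. However, Step I and \eqref{trace} show that the right side of \eqref{key}, with $\sigma=\rho(t)$, belongs to $\LL$. So $t^{-\kappa_j}|\rho|_{k_j}$ and $t^{-1-\kappa_0}|\rho|_\Gamma$ belong to $\LL$. By \eqref{quot}, so does $t^{-\kappa_0}|\rho'|_\Gamma$. Thus $z\in{}_0\E$, and $z=0$ by Proposition~\ref{zero}.

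\step{III} Now let $(f,g)\in\DD$ and $\cK\in\LL$. We construct approximate solutions on dyadic intervals. Put $\Psi=\cK+\sum_j[g_j]_{\kappa_j}\in\LL$ and $I_\nu=[2^{-\nu}T,2^{1-\nu}T]$ for $\nu\ge1$. Choose $t_\nu\in I_{\nu+1}$ such that $\Psi(t_\nu)$ does not exceed the mean of $\Psi$ over $I_{\nu+1}$. Choose $(v_\nu,\sigma_\nu)$ such that \eqref{Kdef} at $t=t_\nu$ is at most $2\cK(t_\nu)$. (If $\cK(t_\nu)=0$, then $(0,0)$ is such a pair.) With $V_\nu=(\sigma_\nu-\rho_0)/t_\nu$ and $\widetilde V_\nu=V_\nu^{t_\nu}$ we define the affine function
\[
\pi_\nu(t)=\sigma_\nu+(t-t_\nu)\widetilde V_\nu=\rho_0+t\widetilde V_\nu+t_\nu(V_\nu-\widetilde V_\nu).
\]
Let $t\in I_\nu$, $i\in\{\nu,\nu+1\}$ and $\eps=\cH\Psi(t)$. Since $I_{i+1}$ lies to the left of $t$ and has length comparable to $t$, we have $\Psi(t_i)\lesssim\eps$. Consider the residuals
\[
e_{j,i}(t)=\delta_{j0}\pi_i'+\cB_j(0)v_i+\cC_j(0)\pi_i(t)-g_j(t_i).
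\]
From the choice of $(v_i,\sigma_i)$ and \eqref{low} we obtain
\begin{equation}\label{piece}
\begin{aligned}
|v_i|_{X_1}+t^{-1}|v_i-u_0|_{X_0}+|\pi_i(t)|_{r_0}+t^{-1}|\pi_i(t)-\rho_0|_{r_1}+|\pi_i'|_{r_1}&\lesssim\eps,\\
t^{1-\kappa_j}|\pi_i'|_{k_j}+t^{-\kappa_j}|e_{j,i}(t)|_\Gamma&\lesssim\eps.
\end{aligned}
\end{equation}

Put $\varrho=\pi_\nu-\pi_{\nu+1}$. Then $|\varrho|_{r_0}+t^{-1}|\varrho|_{r_1}\lesssim\eps$ at the point $t$. The second formula for $\pi_i$ and \eqref{low} give $|\varrho/t-\varrho'|_\Gamma\lesssim t^{\kappa_0}\eps$. Moreover,
\[
\delta_{j0}\varrho'+\cC_j(0)\varrho=e_{j,\nu}-e_{j,\nu+1}-\cB_j(0)(v_\nu-v_{\nu+1})+g_j(t_\nu)-g_j(t_{\nu+1}).
\]
By \eqref{piece}, \eqref{trace} and Lemma~\ref{osc}(a), the right side has norm at most $Ct^{\kappa_j}\eps$. So \eqref{key} with $\sigma=\varrho(t)$ yields
\begin{equation}\label{diff}
t^{-1-\kappa_0}|\varrho|_\Gamma+t^{-\kappa_0}|\varrho'|_\Gamma+\sum_jt^{-\kappa_j}|\varrho|_{k_j}\lesssim\eps.
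\end{equation}

\step{IV} We glue the pieces. Let $\chi$ be smooth with values in $[0,1]$, equal to $0$ near $1$ and equal to $1$ near $2$. With $\chi_\nu(t)=\chi(2^\nu t/T)$ we put
\[
z_*=(u_*,\rho_*)=\chi_\nu\,(v_\nu,\pi_\nu)+(1-\chi_\nu)\,(v_{\nu+1},\pi_{\nu+1})\qquad\text{on }I_\nu.
\]
This defines a smooth function on $(0,T]$. On $I_\nu$ we have
\[
\rho_*'=\chi_\nu\pi_\nu'+(1-\chi_\nu)\pi_{\nu+1}'+\chi_\nu'\varrho,\qquad\rho_*''=2\chi_\nu'\varrho'+\chi_\nu''\varrho.
\]
Hence \eqref{piece} and \eqref{diff} give
\[
|u_*|_{X_1}+|u_*'|_{X_0}+|\rho_*|_{r_0}+|\rho_*'|_{r_1}+t^{1-\kappa_0}|\rho_*''|_\Gamma+\sum_jt^{1-\kappa_j}|\rho_*'|_{k_j}\lesssim\cH\Psi(t).
\]
Since $\sup_{[t/2,t]}\cH\Psi\le2\cH\Psi(t)$, Lemma~\ref{osc}(b) shows that $z_*\in\E$ and $|z_*|_\E\lesssim\|\Psi\|$. Also $|u_*(t)-u_0|_{X_0}+|\rho_*(t)-\rho_0|_{r_1}\lesssim\int_0^t\Psi$, so that $z_*(0)=(u_0,\rho_0)$.

On $I_\nu$, the function $\delta_{j0}\rho_*'+\cB_j(0)u_*+\cC_j(0)\rho_*-g_j$ is the sum of $\delta_{j0}\chi_\nu'\varrho$ and a convex combination of the two terms $e_{j,i}+g_j(t_i)-g_j$. By \eqref{piece}, \eqref{diff}, Lemma~\ref{osc}(a) and \eqref{freeze},
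\[
t^{-\kappa_j}\big|\delta_{j0}\rho_*'+\cB_j(t)u_*+\cC_j(t)\rho_*-g_j\big|_\Gamma\lesssim\cH\Psi(t)+\Psi(t).
\]
Together with Lemma~\ref{map} this shows that $y=(f,g)-\cL z_*$ belongs to ${}_0\DD$, with norm at most $C(|(f,g)|_\DD+\|\cK\|)$. By Proposition~\ref{zero}, $z=z_*+\cL^{-1}y$ is a solution, and it satisfies the asserted estimate.

The weight has entered only through the bounds for $M^-$ and in Proposition~\ref{CZ}, and the length of the interval only through an upper bound. This proves the statement on the constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmstat}]
The above proof applies, with $\cK$ defined by \eqref{Kdef} without $\sigma$ and without $j=0$. It remains to compare $\cK(t)$ with the bracket in \eqref{condstat}. The choice $v=\Pi_tu_0$ and \eqref{Pi} bound $\cK(t)$ by the bracket. Conversely, $K(t,u_0)\le t\cK(t)$. For every $v\in X_1$, \eqref{trace} and \eqref{Pi} give
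\[
t^{-\kappa_j}|\cB_j(0)(v-\Pi_tu_0)|_\Gamma\lesssim|v|_{X_1}+t^{-1}|v-u_0|_{X_0}.
\]
So the bracket is bounded by $C\cK(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmnec}]
The functions in $\E$ with zero initial values that satisfy the homogeneous boundary equations form a closed subspace. By the open mapping theorem, on this subspace
\begin{equation}\label{apriori}
|u|_{\LL(X_1)}\le C_0|u'+\cA u|_{\LL(X_0)}.
\end{equation}
Fix $x_0\in\Omega$, and let $\mathsf a(t)\in\cB(E)$ be the coefficient of $D_1^{2m}$ in $\cA(t)$ at $x_0$. Take $\zeta\in C_c^\infty(\Omega)$ with $|\zeta|_{L_p}=1$ and with support in a small ball around $x_0$. Consider $u(t,x)=\zeta(x)e^{i\xi x_1}y(t)$ and $\rho=0$, where $y:\overline J\to E$ is Lipschitz and vanishes near $0$. By (S), if the ball is small enough and $\xi\ge\xi_0$ for a suitable $\xi_0$, then for a.e.\ $t$
\[
|u(t)|_{X_1}\ge\tfrac12\xi^{2m}|y(t)|,\qquad|\cA(t)u(t)-\xi^{2m}\mathsf a(t)u(t)|_{X_0}\le\frac{\xi^{2m}}{4C_0}|y(t)|.
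\]
Since $y\in\LL(E)$, the error term can be absorbed in \eqref{apriori}, and
\[
\xi^{2m}|y|_{\LL(E)}\le4C_0\,|y'+\xi^{2m}\mathsf ay|_{\LL(E)}.
\]

Let $0<a<b<c\le T$ and choose $\xi^{2m}=\xi_0^{2m}T/(c-a)$. Let $\Phi$ solve $\Phi'=-\xi^{2m}\mathsf a\Phi$ on $\overline J$ with $\Phi(a)=I$. On $[a,c]$ both $\Phi$ and $\Phi^{-1}$ are bounded, independently of $a$ and $c$. Take a unit vector $e\in E$, and put
\[
\varphi=(w+\eps)^{1-q'}1_{(a,b)},\qquad y(t)=\Phi(t)e\int_0^t\varphi.
\]
Then $y'+\xi^{2m}\mathsf ay=\varphi\Phi e$, and so
\[
\frac1{(c-a)^q}\int_b^cw\ \Big(\int_a^b\varphi\Big)^q\lesssim\int_a^b\varphi^qw\le\int_a^b\varphi.
\]
Dividing by $\int_a^b\varphi$ and letting $\eps\to0$, we obtain the $A_q^-$ condition for $a>0$. The case $a=0$ follows by monotone convergence.
\end{proof}

\section{The power weights}
In this section $w=t^{q\theta-1}$ with $\theta\in(0,1)$. We use Hardy's inequality in the following form. Let $\kappa\ge0$ and $\psi\in\LL$, and suppose that a measurable $\varphi:J\to X$ satisfies
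\begin{equation}\label{incr}
|\varphi(t)-\varphi(s)|\lesssim t^\kappa(\psi(t)+\psi(s))\qquad\text{for }t/2\le s\le t.
\end{equation}
Since $\|\psi(2^{\pm k}\cdot)\|\le2^{\mp k\theta}\|\psi\|$, telescoping along the points $2^{\pm k}t$ gives
\begin{equation}\label{hardy}
\begin{aligned}
t^{-\kappa}\varphi&\in\LL(X)&&\text{if }\kappa<\theta,\\
t^{-\kappa}(\varphi-\varphi(0))&\in\LL(X)\ \text{ for some }\varphi(0)\in X&&\text{if }\kappa>\theta.
\end{aligned}
\end{equation}
By Lemma~\ref{osc}(a) this applies to every $\varphi\in F^\kappa(X)$.

\begin{proof}[Proof of Corollary~\ref{cor}]
The condition $t^{-1}K(t,u_0)\in\LL$ means that $u_0\in B^{2m(1-\theta)}_{p,q}(\Omega;E)$. It is necessary, and we assume it, as well as $(f,g)\in\DD$. We show that solvability is equivalent to $\rho_0\in X_\rho$ together with
\begin{equation}\label{gam}
t^{-\kappa_j}|\gamma_j(t)|_\Gamma\in\LL\quad(j\ge1),\qquad t^{-\kappa_0}K(t^{\kappa_0},\gamma_0(t);L_p,Y^{r_1})\in\LL.
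\end{equation}
For \eqref{stat} this is Theorem~\ref{thmstat}. Below, $(r,\kappa)$ denotes any of the points $(r_0,0)$, $(r_1,1)$, $(k_j,\kappa_j)$, and $|\cdot|_r$ is the corresponding norm. All these points satisfy $r+b\kappa\le c$.

\step{I} Let $\rho_0\in X_\rho$ and $b>0$, and put $\tau=t^{1/b}$. For an integer $N>c$ the function $\psi(t)=\tau^{-c}K(\tau^N,\rho_0;L_p,W_p^N)$ belongs to $\LL$. By \eqref{S} and interpolation,
\[
|R(t)-R(s)|_r\lesssim\tau^{c-r}\psi(t)\lesssim t^\kappa\psi(t)\qquad\text{for }t/2\le s\le t.
\]
So $R$ satisfies \eqref{incr} at each point $(r,\kappa)$, with $R(0)=\rho_0$. If $b=0$ this is trivial. In particular, $|R|_{r_0}$ and $t^{-1}|R-\rho_0|_{r_1}$ belong to $\LL$.

\step{II} Let $(u,\rho)$ be a solution. Then $\rho$ satisfies the conclusion of \eqref{hardy} at each point $(r,\kappa)$ with $\kappa\neq\theta$. Suppose that $b>0$, and let $(r^\pm,\kappa^\pm)$ be the end points of the edge, where $\kappa^-<\theta<\kappa^+$. The decomposition $\rho_0=(\rho_0-\rho(t))+\rho(t)$ shows that $\rho_0$ belongs to the real interpolation space of the two corresponding spaces with the parameters $\vartheta=(\kappa^+-\theta)/(\kappa^+-\kappa^-)$ and $q$. This space is $X_\rho$.

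By Step I, $t^{-\kappa}|\rho-R|_r\in\LL$ whenever $\kappa\ne\theta$. If $\kappa_j=\theta$, then $k_j\le c-b\theta$, and so $|\cdot|_{k_j}\lesssim|\cdot|_{r^+}^{1-\vartheta}|\cdot|_{r^-}^\vartheta$. By H\"older's inequality, $t^{-\kappa_j}|\rho-R|_{k_j}\in\LL$ in this case too. For $b=0$ we have $k_j<r_1$, and the same conclusion follows from $|\rho(t)-\rho_0|_{r_1}\le t\cH|\rho'|_{r_1}(t)$. The boundary equations, \eqref{freeze}, \eqref{trace} and \eqref{Pi} now give $t^{-\kappa_j}|\gamma_j-\delta_{j0}\rho'|_\Gamma\in\LL$. Since $\rho'\in\LL(Y^{r_1})$, we obtain \eqref{gam}.

\step{III} Conversely, assume $\rho_0\in X_\rho$ and \eqref{gam}. For fixed $t$ and any $V_0\in Y^{r_1}$ put $V=V_0-(R(t)-\rho_0)/t$. Insert $v=\Pi_tu_0$ and $\sigma=R(t)+tV^t$ into \eqref{Kdef}. The $j$-th boundary term becomes
\[
\delta_{j0}\big(V_0-(V-V^t)\big)+t\cC_j(0)V^t-\gamma_j(t).
\]
By \eqref{low} and \eqref{Pi},
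\[
\cK(t)\lesssim\frac{K(t,u_0)}t+|R|_{r_0}+\frac{|R-\rho_0|_{r_1}}t+|V_0|_{r_1}+t^{-\kappa_0}|\gamma_0-V_0|_\Gamma+\sum_{j\ge1}t^{-\kappa_j}|\gamma_j|_\Gamma.
\]
Taking the infimum over $V_0$ and using Step I, we get $\cK\in\LL$. Theorem~\ref{thmrel} then provides a solution.

\step{IV} It remains to evaluate \eqref{gam}. The function $\gamma_j$ satisfies \eqref{incr} in $L_p(\Gamma;E_j)$ with $\kappa=\kappa_j$. For $g_j$ and $\cC_j(0)R$ we have seen this, and for $\cB_j(0)\Pi_tu_0$ it follows from \eqref{trace} and \eqref{Pi}. If $\kappa_j<\theta$, then \eqref{gam} holds by \eqref{hardy}. If $\kappa_j=\theta$, it is condition (b).

If $\kappa_j>\theta$, then \eqref{hardy} allows us to replace $\gamma_j(t)$ by $\gamma_j(0)$ in \eqref{gam}. For $j\ge1$ this means $\gamma_j(0)=0$, because $t^{-\kappa_j}\notin\LL$. For $j=0$ it means that $\gamma_0(0)$ belongs to $(L_p,Y^{r_1})_{1-\theta/\kappa_0,q}=B_{p,q}^{d(\kappa_0-\theta)}(\Gamma;F)$. Finally, if $l\le2m$, then $Y^{r_1}=G_0$. So $\gamma_0\in\LL(Y^{r_1})$, and the condition for $j=0$ is satisfied.
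\end{proof}

\begin{rem}\label{vertex}
Let $(k,\theta)$ be a vertex of $\mathcal N$, and let the adjacent edges lie on the lines $r+b^\pm\kappa=k+b^\pm\theta$, where $b^+>b^->0$. For large $\xi$ take a function $\sigma_\xi$ that oscillates with frequency $\xi$ in a chart, so that all its norms of order $r$ are comparable to $\xi^r$. Let $\eta$ be smooth, with $\eta=0$ on $(-\infty,b^-]$ and $\eta=1$ on $[b^+,\infty)$. Put
\[
\rho(t)=\eta\Big(\frac{\log(1/t)}{\log\xi}\Big)\sigma_\xi.
\]
The $i$-th derivative of the scalar factor, $i=1,2$, is supported in $[\xi^{-b^+},\xi^{-b^-}]$ and is bounded by $Ct^{-i}/\log\xi$. On this interval $t^{-\kappa}\xi^r\le t^{-\theta}\xi^k$ for all $(r,\kappa)\in\mathcal N$ and for $(r,\kappa)=(0,1+\kappa_0)$. Also $|\rho|_{\LL(Y^{r_0})}\lesssim\xi^{r_0-b^-\theta}/\log\xi\le\xi^k/\log\xi$. With Lemma~\ref{osc}(b) we obtain
\[
|\rho|_{\E_\rho}\lesssim\xi^k(\log\xi)^{1/q-1},\qquad\text{whereas}\qquad|\rho(0)|_{B^k_{p,\infty}}\gtrsim\xi^k.
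\]
By the closed graph theorem, the space $\{\rho(0):\rho\in\E_\rho\}$ is not contained in $B^k_{p,\infty}(\Gamma;F)$. On the other hand, Step II above with a slightly larger $\theta$ shows that it is contained in $B^{k-\eps}_{p,q}(\Gamma;F)$ for every $\eps>0$. Hence it is not a Besov space $B^r_{p,s}(\Gamma;F)$ for any $r$ and $s$.
\end{rem}

\end{document}
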